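\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\loc}{\mathtt{loc}}
\newcommand{\own}{\mathit{own}}
\newcommand{\names}{\mathit{names}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\hp}{\mathfrak{h}}
\newcommand{\PR}{\texttt{P}}
\newcommand{\QR}{\texttt{Q}}
\newcommand{\dllseg}{\mathtt{dllseg}}
\newcommand{\bigsep}{\mathop{\mbox{\Large$\ast$}}\nolimits}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\DeclareMathOperator*{\avg}{avg}

\title{Entailment in Separation Logic Is Tractable\\ for Two Allocated Parameters, but Not for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

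\begin{document}
\maketitle

\begin{abstract}
We study entailments between symbolic heaps of Separation Logic with user-defined inductive predicates. Echenim and Peltier showed that this problem is in polynomial time if every predicate allocates exactly one of its parameters, all rules are $\loc$-deterministic, and both the arity of predicates and the length of records are bounded. We extend tractability to predicates allocating two parameters, such as doubly-linked list segments, and to any number of allocated parameters that are ordered by reachability. Determinism is needed only on the right-hand side, and records may have any length. With two allocated parameters the running time is $n^{O(\kappa^2)}$, where $\kappa$ bounds the arity and the number of existential locations of a rule that are not roots of its calls. This exponent is optimal under the Exponential Time Hypothesis, and with three allocated parameters the problem is co-NP-hard for a fixed set of rules. We also prove that the fragment of Echenim and Peltier is \textsc{PSpace}-complete when the arity is unbounded.
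\end{abstract}

\paragraph{Keywords:} Separation logic, Inductive definitions, Decision procedures, Complexity

\section{Introduction}

Separation Logic (SL) \cite{IO01,Rey02} is an assertion language for programs with pointers. The atom $x\mapsto\vec t$ describes one memory cell, and $\phi*\psi$ describes a memory made of two disjoint parts. Linked structures of unbounded size are specified by predicates defined by inductive rules, and verification conditions then become entailments between \emph{symbolic heaps} built on these predicates. Such entailments are undecidable in general \cite{AGHKO14}. For progressing, connected and established (PCE) rules they are decidable \cite{IRS13} and $2$-\textsc{ExpTime}-complete \cite{EIP20,MPZ23}, and a subclass is \textsc{ExpTime}-complete \cite{IRV14}. Polynomial algorithms exist for list segments \cite{CHOPW11} and for one compositional predicate with a single source parameter \cite{CSW17}. The latter paper also shows that possibly empty doubly-linked segments make satisfiability intractable. A cyclic proof procedure for compositional predicates with ordered data is given in \cite{LL23}.

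The work closest to ours is that of Echenim and Peltier \cite{EP25}, who handle arbitrary mutual recursion. Their main theorem states that entailment is in \textsc{PTime} for \emph{$\loc$-deterministic \PR-rules}, if the arity of predicates and the length of records are both bounded. They prove the problem \textsc{PSpace}-hard for unbounded arity, in which case their procedure is exponential. A \PR-rule allocates only the first parameter of its head. They point out that this is a key limitation, since it excludes the following predicate, which allocates both ends $x$ and $z$ of a doubly-linked segment:
\[
\begin{array}{lll}
\dllseg(x,y,z,u)&\Leftarrow& \bigl(x\mapsto(y,x')*\dllseg(x',x,z,u)\bigr)\wedge x\not\approx z\\
\dllseg(x,y,z,u)&\Leftarrow& x\mapsto(y,u)\wedge x\approx z.
\end{array}
\]

In this paper we determine how far that limitation can be lifted. We introduce \emph{\QR-rules}, in which each predicate allocates a declared set of parameters. They include all \PR-rules and the rules above. The \emph{rank} $\kappa$ of a set of \QR-rules bounds the arity and the number of existential locations of a rule that are not roots of its calls; for \PR-rules it is just the maximal arity. Assuming $\loc$-determinism on the right-hand side only, and no bound on the length of records, we obtain the following results for inputs of size $n$.
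\begin{enumerate}
\item If the predicates occurring on the left-hand side allocate at most two parameters, entailment is decidable in time $n^{O(\kappa^2)}$. It remains polynomial for fixed $\kappa$ with any number of allocated parameters, provided that they are pairwise comparable by reachability (Theorem~\ref{thm:main}).
\item With three allocated parameters, entailment is co-NP-hard for a fixed set of rules that are deterministic on both sides. The same holds with two parameters if either of two other conditions on \QR-rules is relaxed (Theorem~\ref{thm:conp}). Hence bounded arity and determinism do not make the whole PCE fragment tractable, unless $\mathrm{P}=\mathrm{NP}$.
\item The exponent $\kappa^2$ is optimal under the Exponential Time Hypothesis (Theorem~\ref{thm:eth}).
\item For unbounded arity, the fragment of \cite{EP25} is \textsc{PSpace}-complete (Theorem~\ref{thm:pspace}).
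\end{enumerate}

The calculus of \cite{EP25} relies on the fact that a decomposition of the right-hand side of a valid sequent is matched by a syntactic decomposition of its left-hand side. This fails with two allocated parameters.

\begin{example}\label{ex:share}
Consider the following rules, where $b$ ranges over the constants $0$ and $1$:
\[
\begin{array}{ll}
p(x,y,v)\Leftarrow x\mapsto(b,y,v)*p_b(y,v) & p_b(y,v)\Leftarrow y\mapsto(b,v)\\
q(x,y,v)\Leftarrow x\mapsto(0,y,z)*l(z) & q(x,y,v)\Leftarrow x\mapsto(1,y,v)\\
r(y,v)\Leftarrow y\mapsto(0,v) & r(y,v)\Leftarrow y\mapsto(1,z)*l(z)\\
l(z)\Leftarrow z\mapsto().
\end{array}
\]
The sequent $p(x,y,v)*l(v)\vdash q(x,y,v)*r(y,v)$ is valid. The atoms $q$ and $r$ share the heap of $p$, and the bit chosen by $p$ decides which of them allocates $v$.
\end{example}

We therefore use a different method. The right-hand side is run as a deterministic parser, as in the model checking of deterministic definitions \cite{BGKR16}. A graph search verifies that the parser never blocks and never reads a cell twice. To verify that it misses no cell, we compute the \emph{average} number of times a cell is read, by solving a linear system. The idea of proving coverage by counting once overlaps are excluded goes back to Stearns and Hunt \cite{SH85}. Declared sets of allocated parameters and partial unfoldings are used in \cite{EP22} for a doubly exponential procedure. Our main technical step is an exchange lemma, which shows that a polynomial abstraction of the parser's configurations is exact on valid sequents.

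Section~\ref{sec:def} defines the logic and the \QR-rules, and Section~\ref{sec:lower} contains the lower bounds. The decision procedure is described in Section~\ref{sec:proc}. Its soundness, completeness and complexity are established in Section~\ref{sec:prop}, and Section~\ref{sec:conc} lists the remaining questions.

\section{Definitions}\label{sec:def}

\subsection{Syntax}

We use the many-sorted framework of \cite{EP25}. There is a sort $\loc$ of locations, and the other sorts are \emph{data} sorts. A term is a variable or one of finitely many constants, none of which has sort $\loc$. A \emph{spatial atom} is a points-to atom $x\mapsto\vec t$ with \emph{record} $\vec t$, or a predicate atom $p(x,\vec t)$. In both cases $x$ has sort $\loc$ and is called the \emph{root}. A \emph{symbolic heap} has the form $\phi\wedge\xi$, where $\phi$ is a separating conjunction of spatial atoms and the \emph{pure part} $\xi$ is a conjunction of equations $t\approx t'$ and disequations $t\not\approx t'$ between terms of the same sort.

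A \emph{rule} $p(x_1,\dots,x_k)\Leftarrow\lambda$ has pairwise distinct parameters $x_i$ and a symbolic heap as its body. Its other variables are \emph{existential}, and the predicate atoms of its body are its \emph{calls}. A \emph{sequent} $\lambda\vdash\gamma$ consists of two symbolic heaps and a finite set of rules. We write $n$ for its total size.\footnote{Sequents in \cite{EP25} may carry a multiset $V$ of variables that are assumed to be distinct and unallocated. This is expressed by adding $v\mapsto()$ to both sides for every $v\in V$.}

\subsection{Semantics}

Each sort has countably infinitely many values, and distinct constants denote distinct values. A \emph{store} $\st$ maps variables to values. A \emph{heap} $\hp$ is a finite partial map from locations to tuples of values. The elements of $\dom(\hp)$ are its \emph{cells}, and a cell \emph{refers to} the locations in its tuple. The structure $(\st,\hp)$ satisfies $x\mapsto\vec t$ if $\hp$ is the single cell $\st(x)$ with content $\st(\vec t)$. It satisfies $\phi_1*\phi_2$ if $\hp$ splits into disjoint heaps satisfying $\phi_1$ and $\phi_2$. Pure formulas constrain only the store, and predicates denote the least solution of their rules. A sequent is \emph{valid} if every model of its left-hand side is a model of its right-hand side.

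We assume that every predicate comes with a set of \emph{owned} positions of sort $\loc$, including the first one. For a predicate atom $\alpha$, the set of its arguments at owned positions is denoted by $\own(\alpha)$. We let $\own(x\mapsto\vec t)=\{x\}$. The \emph{owned variables of a rule} are the owned parameters of its head and its existential variables of sort $\loc$.

\begin{definition}\label{def:q}
A \emph{\QR-rule} is a rule
\[
p(x_1,\dots,x_k)\Leftarrow(x_1\mapsto\vec t*\beta_1*\dots*\beta_m)\wedge\chi,
\]
where $\beta_1,\dots,\beta_m$ are predicate atoms, that satisfies the following conditions.
\begin{enumerate}
\item The root of every $\beta_j$ occurs in $\vec t$.
\item Every $\own(\beta_j)$ consists of owned variables of the rule. Every owned variable $u\neq x_1$ belongs to some $\own(\beta_j)$, or $\chi$ contains $x_1\approx u$.
\item The equations in $\chi$ have the form $x_1\approx x_i$ with $x_i$ owned. Every disequation in $\chi$ has a side that is an owned or an existential variable.
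\end{enumerate}
An existential variable of sort $\loc$ that is not the root of a call is \emph{deferred}. The \emph{rank} $\kappa$ of a set of \QR-rules is the maximum of the arities of its predicates and of the numbers of deferred variables of its rules.
\end{definition}

The \PR-rules of \cite{EP25} are \QR-rules in which only the first position is owned, there is no deferred variable, and every disequation has an existential side. These are the only properties of \PR-rules that our upper bounds use.

\begin{definition}\label{def:det}
A set of \QR-rules is \emph{$\loc$-deterministic} if the following conditions hold.
\begin{enumerate}
\item Every existential variable of a rule occurs in its record.
\item All disequations are of sort $\loc$.
\item Two distinct rules never have instances with the same head, the same record and true pure parts.
\end{enumerate}
A \emph{\QR-sequent} is a sequent over \QR-rules in which the rules of the predicates on which the right-hand side depends form a $\loc$-deterministic set.
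\end{definition}

For \PR-rules this is the notion of $\loc$-determinism of \cite{EP25}.

\begin{definition}
A predicate $p$ is \emph{chained} if, in every model $(\st,\hp)$ of an atom $\alpha$ with symbol $p$, of any two locations in $\st(\own(\alpha))$ one is reachable from the other in $\hp$. A sequent is \emph{chained} if all predicates occurring in its left-hand side are chained.
\end{definition}

By Lemma~\ref{lem:own} below, every owned argument is reachable from the root. Hence \emph{a predicate with at most two owned positions is always chained}.

\begin{example}
The rules of $\dllseg$ are $\loc$-deterministic \QR-rules with owned positions $1$ and $3$. Trees with linked leaves are defined by the following \QR-rules, with owned positions $1$ and $2$:
\[
\mathtt{tll}(x,l,r)\Leftarrow x\mapsto(r)\wedge x\approx l,\qquad
\mathtt{tll}(x,l,r)\Leftarrow x\mapsto(y,z)*\mathtt{tll}(y,l,m)*\mathtt{tll}(z,m,r).
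\]
The variable $m$ is deferred. It does not occur in the record, so $\mathtt{tll}$ may be used on the left-hand side only.
\end{example}

\section{Lower Bounds}\label{sec:lower}

We first show that the hypotheses on the left-hand side cannot simply be dropped. In this section, the rules of both sides satisfy the three conditions of Definition~\ref{def:det}.

\begin{theorem}\label{thm:conp}
For each of the following classes there is a fixed set of rules for which validity is co-NP-hard.
\begin{enumerate}
\item \QR-sequents in which predicates own at most three parameters.
\item \QR-sequents, except that one predicate on the left-hand side allocates its root and one other parameter, which depends on the rule. All other predicates own only their root.
\item \QR-sequents in which predicates own at most two parameters, except that one rule on the left-hand side has a disequation between two parameters that are not owned.
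\end{enumerate}
\end{theorem}

\begin{proof}
Consider a CNF formula with $m$ occurrences of literals and no empty clause. List the occurrences twice, first grouped by variable and then grouped by clause. An occurrence $o$ gets two positions $i(o)\le m<j(o)$. Give each position $i$ a constant tag $c_i$, which records its half, the sign of its literal, and whether it starts a group.

For bits $b_i$, call the word $c_1b_1\cdots c_{2m}b_{2m}$ \emph{good} if two conditions hold: the bits of each variable group are the truth values of its literals under one value of the variable, and each clause group contains a $1$. The formula is satisfiable iff some good word has $b_{j(o)}=b_{i(o)}$ for all $o$. This is also equivalent to some good word having $b_{j(o)}\le b_{i(o)}$ for all $o$.

A fixed deterministic automaton, with transition function $\delta$ and initial state $q_0$, accepts among these words exactly those that are not good. We simulate it by the following rules, where $c$ ranges over tags and bits and $b$ over bits:
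\[
\begin{array}{ll}
r_q(x)\Leftarrow x\mapsto(c,z)*r_{\delta(q,c)}(z) &
r_q(x)\Leftarrow x\mapsto()\quad\text{($q$ accepting)}\\
r_q(x)\Leftarrow x\mapsto(b,z,u)*r_{\delta(q,b)}(z)*l(u) &
l(x)\Leftarrow x\mapsto().
\end{array}
\]
The left-hand side is $\bigsep_{i=1}^{2m}x_i\mapsto(c_i,y_i)*x_{2m+1}\mapsto()*\bigsep_o\theta_o$. Writing $i=i(o)$ and $j=j(o)$, the formula $\theta_o$ stores $b_i$ in $y_i$ and $b_j$ in $y_j$, as follows.
\begin{enumerate}
\item Let $\theta_o=p(u_o,y_i,y_j,x_{i+1},x_{j+1})$, where $p$ owns its first three parameters and
\[
p(u,y,y',x,x')\Leftarrow u\mapsto(b,y,y')*p_b(y,x)*p_b(y',x'),\qquad p_b(y,x)\Leftarrow y\mapsto(b,x).
\]
The possible choices are those with $b_j=b_i$. The right-hand side is $r_{q_0}(x_1)*\bigsep_o d(u_o,y_i,y_j)$, with $d(u,y,y')\Leftarrow u\mapsto(b,y,y')$.
\item Let $\theta_o=e(y_i,x_{i+1},u_o,u'_o)*e(y_j,x_{j+1},u'_o,u_o)$, with $e(y,x,u_0,u_1)\Leftarrow y\mapsto(b,x,u_b)*l(u_b)$. The two atoms allocate the same variable iff $b_j\ne b_i$, so the possible choices are again those with $b_j=b_i$. The right-hand side is $r_{q_0}(x_1)$.
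\item Let $\theta_o=f(y_i,u_o,x_{i+1})*g(y_j,x_{j+1},y_i,u_o)$, where $f$ owns its first two parameters and
\[
\begin{array}{ll}
f(y,u,x)\Leftarrow y\mapsto(0,x)\wedge y\approx u & f(y,u,x)\Leftarrow y\mapsto(1,x,u)*l(u)\\
g(y',x,y,u)\Leftarrow y'\mapsto(0,x) & g(y',x,y,u)\Leftarrow y'\mapsto(1,x)\wedge y\not\approx u.
\end{array}
\]
The possible choices are those with $b_j\le b_i$. The right-hand side is $r_{q_0}(x_1)$.
\end{enumerate}
In each case, a model of the left-hand side satisfies the right-hand side iff its word is not good. Thus the sequent is valid iff the formula is unsatisfiable.
\end{proof}

Next we bound the degree of any polynomial algorithm from below. We use the following result of \cite{CHKX06}: unless the Exponential Time Hypothesis (ETH) fails, the existence of a $k$-clique in a graph with $N$ vertices cannot be decided in time $f(k)N^{o(k)}$, for any computable $f$.

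\begin{theorem}\label{thm:eth}
Unless ETH fails, the validity of \QR-sequents cannot be decided in time $f(\kappa)\,n^{o(\kappa^2)}$ for any computable $f$, even if every predicate owns at most two parameters.
\end{theorem}

\begin{proof}
Consider a loopless graph whose vertices are the constants $v_1,\dots,v_N$. After adding universal vertices, we may assume that $k=t^2$ with $t\ge3$. We look for a clique made of $t$ tuples of $t$ vertices. The following predicates $w_i$ own their first two parameters; $v$ ranges over the vertices and $0\le i<t$:
\[
\begin{array}{l}
w_i(x,y,x',y',u_1,\dots,u_i)\Leftarrow x\mapsto(v,z)*w_{i+1}(z,y,x',y',u_1,\dots,u_i,v)\\
w_t(x,y,x',y',\vec u)\Leftarrow x\mapsto(x',y)*o(y,y',\vec u),\qquad o(y,y',\vec u)\Leftarrow y\mapsto(\vec u,y').
\end{array}
\]
Call an atom $w_0(x,y,x',y')$ a \emph{wire}. It stores an arbitrary $t$-tuple of vertices twice. Its \emph{early part} is the cell $y$, which continues to $y'$. Its \emph{late part} is a list from $x$ that continues to $x'$, and whose last cell also refers to $y$.

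The left-hand side links such parts into one list, ending with a cell that contains $()$. The list has one \emph{round} for each pair $g<g'$ in $\{1,\dots,t\}$. For every $g$, and every two successive rounds among those involving $g$, there is a wire \emph{of $g$} with its early part in the first of these rounds and its late part in the second. A round consists of its late parts, then its early parts, and then $O(t^2)$ \emph{test cells} $x\mapsto(v_1,\dots,v_N,x')$. All variables are owned, so up to isomorphism the models correspond to the choices of one tuple per wire.

The right-hand side is one atom, defined by \PR-rules that follow this fixed layout. The predicate symbol records the current position, a failure flag and at most one vertex. Besides its root, each predicate has $4t$ data parameters and $t$ location parameters, initialised arbitrarily. The data parameters receive the at most four tuples met in the current round. When an early part of a wire of $g$ is read, its cell is stored in the $g$-th location parameter. This parameter later matches the reference to that cell at the end of the late part, so the cell is not allocated twice.

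A test cell reveals the value of a data parameter $u$ through the $N$ rules
\[
r(x,\dots)\Leftarrow x\mapsto(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_N,z)*r_i(z,\dots)\qquad(1\le i\le N).
\]
These rules do not overlap, since the rules for $i\ne j$ together force $v_i=u=v_j$. Thus two test cells suffice to test two parameters for equality or adjacency. In the round of $g<g'$ we test that the tuples of the wires of $g$ present in that round are equal, and likewise for $g'$. We also test that the tuples of $g$ and $g'$ form $2t$ pairwise adjacent vertices. The flag is raised when a test fails, and the final cell is accepted only if the flag is raised.

The sequent is therefore invalid iff the graph has a clique of size $t^2$. Its size is polynomial in $N+t$ and its rank is at most $5t+1$, which proves the claim.
\end{proof}

The last bound is due to \cite{EP25}, where it is stated for deterministic \PR-rules. We give a short variant of their reduction, which makes it explicit that no disequation is needed.

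\begin{proposition}\label{prop:pspacehard}
Validity is \textsc{PSpace}-hard for $\loc$-deterministic \PR-rules of unbounded arity.
\end{proposition}

\begin{proof}
Deciding whether $k$ deterministic automata over an alphabet $\Sigma$ accept a common word is \textsc{PSpace}-complete, where $k$ is part of the input \cite{Koz77}. Let $\delta_i$ be the transition function of the $i$-th automaton, extended by $\delta_i(q,\#)=q$. For $c\in\Sigma\cup\{\#\}$ and $1\le i\le k$, take the rules
\[
\begin{array}{l}
p(x,\vec y)\Leftarrow x\mapsto(c,z)*p_{c,1}(z,\vec y),\qquad p_{\#,k+1}(x,\vec y)\Leftarrow x\mapsto(),\\
p_{c,i}(x,\vec y)\Leftarrow x\mapsto(y_i,q,z)*p_{c,i+1}(z,y_1,\dots,y_{i-1},\delta_i(q,c),y_{i+1},\dots,y_k).
\end{array}
\]
Here $q$ ranges over the states of the $i$-th automaton, or over its final states if $c=\#$, and $p_{c,k+1}$ stands for $p$ if $c\in\Sigma$. Add the rules $r_b(x)\Leftarrow x\mapsto(c,z)*r_b(z)$ and $r_b(x)\Leftarrow x\mapsto(q,q',z)*r_{b'}(z)$, where $b'=1$ iff $b=1$ or $q\ne q'$, and the rule $r_1(x)\Leftarrow x\mapsto()$.

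Let $\vec q_0$ be the tuple of initial states. The counter-models of $p(x,\vec q_0)\vdash r_0(x)$ are the lists in which every guessed state equals the actual one. Such a list exists iff the automata accept a common word.
\end{proof}

\section{Decision Procedure}\label{sec:proc}

We fix a chained \QR-sequent $\phi\wedge\xi\vdash\psi\wedge\zeta$ of rank $\kappa$. The pure formula $\zeta$ only calls for satisfiability tests, which we postpone to the proof of Theorem~\ref{thm:main}. Until then the sequent is $\lambda\vdash\psi$, with $\lambda=\phi\wedge\xi$ and $\psi=\gamma_1*\dots*\gamma_r$.

We add $x_0\mapsto()$ to both sides, for a fresh $x_0$, so that neither side is empty. We then eliminate the equations of $\xi$ by substitution. If we find an equation between distinct constants, a disequation $t\not\approx t$, or two atoms of $\phi$ that own the same variable, then $\lambda$ is unsatisfiable and we stop. Otherwise we continue with the simplified sequent.

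\subsection{Some Basic Properties of \QR-Rules}

An atom or rule is \emph{ground} when its variables have been replaced by values. An \emph{unfolding tree} is a finite tree of ground rules with true pure parts, in which the heads of the children of a node are the calls of that node. The \emph{cell} of a node is the root of its head; by Condition~1 of Definition~\ref{def:q} it refers to the cells of the children. A heap satisfies a ground predicate atom iff the atom has an unfolding tree whose cells are pairwise distinct and whose points-to atoms form that heap.

\begin{lemma}\label{lem:own}
Let $b$ be the value of an owned variable at a node $\nu$ of an unfolding tree. Then $b$ is the cell of a node $\nu'$ in the subtree of $\nu$, and $b$ is an owned argument of the head of every node other than $\nu$ on the path from $\nu$ to $\nu'$.
\end{lemma}

\begin{proof}
By Condition~2 of Definition~\ref{def:q}, $b$ is the cell of $\nu$ or an owned argument of a child of $\nu$. We conclude by induction on the height.
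\end{proof}

A \emph{goal} is a ground atom of a predicate on which $\psi$ depends. A \emph{token} is an expression $[\ell]$ with $\ell$ a location. The \emph{run} of a goal $\beta$ with root $\ell$ in a heap $\hp$ is the following tree. By Definition~\ref{def:det}, at most one ground rule has head $\beta$, record $\hp(\ell)$ and a true pure part. If there is one, the children of $\beta$ are the token $[\ell]$ and the runs of its calls. If there is none, or if $\ell\notin\dom(\hp)$, then $\beta$ is \emph{stuck}.

A subheap of $\hp$ satisfies $\beta$ iff the run of $\beta$ has no stuck goal and no repeated token, and its tokens form the domain of the subheap. In particular, at most one subheap satisfies $\beta$.

The \emph{run of $\psi$} in $(\st,\hp)$ is a forest. Its $i$-th tree is the run of $\st(\gamma_i)$ if $\gamma_i$ is a predicate atom, and the token $[\st(x)]$ if $\gamma_i$ is $x\mapsto\vec t$. The structure is \emph{safe} if
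\begin{itemize}
\item $\hp(\st(x))=\st(\vec t)$ for every points-to atom $x\mapsto\vec t$ of $\psi$, and
\item the run has no stuck goal and no repeated token.
\end{itemize}
The run is then finite. A structure satisfies $\psi$ iff it is safe and every cell has a token. For a goal node $\nu$, we write $F(\nu)$ for the set of cells whose tokens lie below $\nu$.

\begin{lemma}\label{lem:sep}
Consider the run of $\psi$ in a safe structure and a goal node $\nu$. Let $b$ be a location occurring in the ground rule used at a goal node $\nu'$ of the $i$-th tree.
\begin{enumerate}
\item If $\nu'$ is in the subtree of $\nu$, then $b\in F(\nu)$ or $b$ is an argument of $\nu$.
\item Otherwise $b$ is an argument of $\st(\gamma_i)$ or of $\nu$, or $b$ is the cell of a goal node of the $i$-th tree outside the subtree of $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow $b$ upwards from $\nu'$ as long as it is an argument. In the first case we reach an argument of $\nu$ or an existential variable in the subtree of $\nu$, and Lemma~\ref{lem:own} applies. In the second case we reach an argument of $\st(\gamma_i)$ or an existential variable at a node outside the subtree of $\nu$. Lemma~\ref{lem:own} then gives a path from that node to a node with cell $b$. If the path ends in the subtree of $\nu$, it passes through $\nu$, so $b$ is an argument of $\nu$.
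\end{proof}

\begin{lemma}\label{lem:map}
Suppose that a heap with domain $F$ satisfies a goal $\beta$. Let $\pi$ be a sort-preserving map on values that fixes $F$ and the constants, and that sends no argument of $\beta$ from outside $F$ into $F$. Then the image of the heap under $\pi$ satisfies $\pi(\beta)$.
\end{lemma}

\begin{proof}
Apply $\pi$ to the unfolding tree. Only the disequations need checking. They are of sort $\loc$, so one side is owned and lies in $F$. The other side is in $F$ or is an argument of $\beta$. In both cases the images are distinct.
\end{proof}

\subsection{Generic Models}

We now restrict attention to models in which the atoms of $\phi$ make independent choices. Since validity is invariant under isomorphism, we may use the terms themselves as values.

Let $W$ consist of the variables of the sequent and a fresh location variable $w$, the \emph{probe}. The remaining variables are split into \emph{pools} $L_A$, one for each atom $A$ of $\phi$, with infinitely many variables of each sort. A \emph{renaming} is a sort-preserving permutation of every pool.

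A location variable in $W$ is \emph{dangling} if no atom of $\phi$ owns it. A \emph{scenario} selects at most $\kappa+1$ dangling variables including $w$, called \emph{guests}, and assigns each of them to an atom of $\phi$. The guests are the dangling variables that will denote cells. We let $\names(A)$ be $\own(A)$ together with the guests assigned to $A$. The following definitions are relative to a scenario.

An \emph{item} of $A$ is a pair $(\alpha,O)$, where $\alpha$ is a spatial atom and $O$ consists of $\own(\alpha)$ and at most $\kappa+1$ further names of $A$. Intuitively, $\alpha$ has to allocate $O$. The root of the item is the root of $\alpha$.

\begin{definition}\label{def:step}
Let $\alpha$ be a predicate atom. A \emph{step} from $(\alpha,O)$ consists of an instance $(x\mapsto\vec t*\beta_1*\dots*\beta_m)\wedge\chi$ of a rule with head $\alpha$, and of items $(\beta_1,O_1),\dots,(\beta_m,O_m)$, its \emph{children}, such that the following conditions hold.
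\begin{enumerate}
\item Each existential variable of sort $\loc$ is replaced by an element of $O$, or by a variable of $L_A$ that does not occur in the item. In the second case this variable is \emph{introduced} by the step. The existential data variables are replaced by pairwise distinct variables of $L_A$ that do not occur in $\alpha$.
\item The two sides of each equation of $\chi$ are identical, and those of each disequation are different.
\item The sets $\{x\},O_1,\dots,O_m$ partition the union of $O$ and the set of introduced variables.
\end{enumerate}
An item $(x\mapsto\vec t,\{x\})$ has one step, with record $\vec t$ and no children.
\end{definition}

\begin{definition}
A \emph{version} of $A$ consists of
\begin{itemize}
\item an idempotent map $\st_A$ on $\names(A)$ that does not identify the two sides of a disequation of $\xi$, and
\item a finite tree of steps from the item $(\st_A(A),\st_A(\names(A)))$, in which every item is expanded and no location variable is introduced twice.
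\end{itemize}
The elements of $\st_A(\names(A))$ are the \emph{entries}. A \emph{generic model} $M$ is a choice of one version for each atom of $\phi$. Its store $\st$ extends all the maps $\st_A$ by the identity. Its heap maps $x$ to $\st(\vec t)$, for every step with root $x$ and record $\vec t$.
\end{definition}

By Condition~3 of Definition~\ref{def:step}, the roots of the items of a version are pairwise distinct, and they are exactly the entries and the introduced variables. We call them the \emph{cells of $A$} and identify them with the nodes of the tree. A cell of another atom can refer to a cell of $A$ only if the latter is an entry.

Every generic model satisfies $\lambda$. Indeed, a disequation in a step of $A$ has a side that is a cell of $A$ or a data variable of $L_A$. The store fixes that side and maps no other term of the step to it. The disequations of $\xi$ hold because $\st$ only identifies names of the same atom.

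\begin{proposition}\label{prop:generic}
The sequent $\lambda\vdash\psi$ is valid iff, in every scenario, every generic model is safe and its run contains $[\st(w)]$. Moreover, $\lambda$ is satisfiable iff some scenario has a generic model.
\end{proposition}

\begin{proof}
Generic models satisfy $\lambda$ and $\st(w)$ is a cell, which gives one direction of each claim. For the other directions, fix a model $(\st_0,\hp_0)$ of $\lambda$. Unfold $\phi$ along its unfolding trees with fresh existential variables, and let $v$ be the resulting valuation of all variables.

Let $Y$ be a set of at most $\kappa$ dangling variables of the sequent with $v(Y)\subseteq\dom(\hp_0)$. Let $v_Y$ agree with $v$ on $Y$, on the variables owned by $\phi$ and on the existential location variables. All these variables denote cells. Let $v_Y$ map the other variables to pairwise distinct new values. Evaluating the points-to atoms under $v_Y$ gives a structure $M_Y$ with the same cells as $\hp_0$. The equations of the unfolding still hold under $v_Y$, and so do the disequations, because $v$ factors through $v_Y$.

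We claim that $M_Y$, with $w$ sent to any cell, is isomorphic to a generic model. Assign each element of $Y\cup\{w\}$ to the atom whose tree contains its value. Represent each cell in the tree of $A$ by a name of $A$ with that value if there is one, and by a variable of $L_A$ otherwise. In that tree, replace the names of $A$ and the existential location variables by the representatives of their values, and replace the existential data variables by distinct variables of $L_A$. At each node, let $O$ consist of the owned arguments and of the names that represent cells of its subtree.

By Lemma~\ref{lem:own}, the value of an existential location variable is a cell in the subtree of its node. By the same lemma, a representative in $L_A$ that occurs in the head of a node and is a cell of its subtree is an owned argument of that head. Conditions~1 and~3 of Definition~\ref{def:step} follow, and no variable is introduced twice. Condition~2 holds because the pure parts are true under $v_Y$. This proves the claim, and with it the statement on satisfiability.

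Now assume the condition on generic models. Then each $M_Y$ is safe and each of its cells has a token, so $M_Y$ satisfies $\psi$. Let $F_i$ be the set of cells on which $\gamma_i$ holds in $M_\emptyset$. We show that $\gamma_i$ also holds on $F_i$ in $(\st_0,\hp_0)$. This is clear for a points-to atom.

For a predicate atom, let $Y$ be the set of dangling variables $y$ of $\gamma_i$ with $v(y)\in F_i$. The map from $M_\emptyset$ to $M_Y$ sends new values only to new values or into $F_i$. By Lemma~\ref{lem:map}, each $\gamma_j$ with $j\ne i$ holds on $F_j$ in $M_Y$. Since at most one subheap satisfies $\gamma_j$, and $M_Y$ satisfies $\psi$, the atom $\gamma_i$ holds on $F_i$ in $M_Y$. By the choice of $Y$, the map from $M_Y$ to $(\st_0,\hp_0)$ sends no argument of $\gamma_i$ from outside $F_i$ into $F_i$. A second application of Lemma~\ref{lem:map} concludes the proof.
\end{proof}

From now on we fix a scenario in which every atom has a version, and ``model'' means generic model of this scenario.

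\subsection{Views and States}

Consider a version of $A$ and a set $K$ of its cells that contains the entries. The \emph{view at $K$} consists of $\st_A$ and of the tree induced on $K$ by the ancestor relation, each node being labelled with its item. The \emph{block} of $k\in K$ consists of the cells whose nearest ancestor in $K$ is $k$, including $k$, together with their steps. The \emph{type} of a version is its view at the entries, up to renaming.

For an item $\iota$ and a set $H$ of items, we write $\iota\Rightarrow H$ if there is a finite tree of steps from $\iota$ whose unexpanded leaves are the elements of $H$, and in which the introduced variables are pairwise distinct and do not occur in $\iota$. A location variable is \emph{new} at a node of a tree of items if it occurs in a child of that node but not in the node itself.

\begin{lemma}\label{lem:mix}
\begin{enumerate}
\item Consider two versions of $A$ with the same view, which share no location variable of $L_A$ outside this view. Taking each block from either of them yields a version with that view.
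\item An admissible map $\st_A$ and a tree of items starting at $(\st_A(A),\st_A(\names(A)))$ form a view iff the following hold: the roots of the items are pairwise distinct and include the entries; $\iota\Rightarrow H$ for every node $\iota$ with set of children $H$; and no variable is new at two nodes.
\end{enumerate}
Here $\st_A$ is admissible if it satisfies the first condition in the definition of a version.
\end{lemma}

\begin{proof}
In a version, if an item contains a location variable of $L_A$, then its parent contains or introduces this variable. Hence a variable of the view is introduced in the block of $k$ iff it is new at $k$. The first claim follows, because all other conditions on versions are local to a step. The conditions of the second claim are necessary for the same reason. If they hold, choose a witness for each relation $\iota\Rightarrow H$, rename apart the introduced variables that do not occur in $H$, and glue the witnesses together.
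\end{proof}

A \emph{context} consists of a set $J\subseteq\{1,\dots,r\}$ and a set $X\subseteq W$ that contains the guests and the variables of all predicate atoms $\gamma_i$ with $i\in J$. Unless stated otherwise, $X$ is the least such set.

\begin{definition}
A \emph{configuration} is a pair $(M,P)$, where $M$ is a model and $P$ is a list of one or two goals or tokens. Every location in $P$ must be a cell of $M$ or a dangling variable that is not a guest.

An atom $A$ of $\phi$ is \emph{open} if a variable of $\names(A)\cup L_A$ occurs in $X$ or in $P$, and \emph{closed} otherwise. The \emph{marks} of an open atom are its entries and those of its cells that occur in $P$. The \emph{state} of $(M,P)$ consists of $P$ and the views of the open atoms at their marks, up to renaming. The \emph{blocks} of $(M,P)$ are the blocks of these views, and the entire version of each closed atom.
\end{definition}

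A \emph{successor} of $(M,P)$ is obtained by choosing a goal $\beta$ in $P$ that is not stuck, replacing it by its children in its run, and keeping one or two elements of the resulting list. There is a \emph{transition} from a state $\sigma$ to a state $\sigma'$ if some configuration with state $\sigma$ has a successor with state $\sigma'$.

For $J=\{i,j\}$, possibly with $i=j$, the \emph{initial} states are the states of the configurations in which $P$ lists the top nodes of the trees with index in $J$. The \emph{reachable} states are those obtained from them by transitions. Successive transitions may be witnessed by different models, so this is an over-approximation of the actual runs.

Suppose that the root $\ell$ of the chosen goal $\beta$ is a cell of $A$. The \emph{move} $\mu$ of $\beta$ in $(M,P)$ consists of the following data, taken together up to renaming:
\begin{itemize}
\item the state and the position of $\beta$ in $P$;
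\item the step of $A$ at $\ell$;
\item the view of $A$ at its marks and at those of its cells that occur in the record of this step.
\end{itemize}
Let $N(\mu)$ be the set of closed atoms that have a name in this record. The move and a tuple $\tau$ of types for the atoms in $N(\mu)$ determine whether $\beta$ is stuck. If it is not, they determine the states of all the successors obtained by expanding $\beta$. Every $\tau$ is compatible with $\mu$, because the versions of distinct atoms are chosen independently.

\subsection{The Tests}

The procedure accepts the sequent iff the following three tests succeed, in this order, in every scenario that has a model.
\begin{description}
\item[(T1)] For every points-to atom $x\mapsto\vec t$ of $\psi$, all models satisfy $\hp(\st(x))=\st(\vec t)$.
\item[(T2)] For all $J=\{i,j\}$, no reachable state contains two equal tokens, or is the state of a configuration in which a goal of $P$ is stuck.
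\item[(T3)] The linear system defined below has a rational solution.
\end{description}
There is an unknown $e_i(\sigma)$ for every predicate atom $\gamma_i$ and every state $\sigma$ that is reachable for $J=\{i\}$ and in which $P$ is a single goal $\beta$. Let $\delta(\sigma)$ be $1$ if the root of $\beta$ is $\st(w)$, and $0$ otherwise. For each move $\mu$ from $\sigma$ there is an equation
\begin{equation}\label{eq:local}
e_i(\sigma)=\delta(\sigma)+\avg_{\tau}\ \sum_j e_i\bigl(\sigma_j(\mu,\tau)\bigr).
\end{equation}
The average is uniform over the tuples $\tau$ of types for $N(\mu)$. The index $j$ ranges over the calls that result from $\mu$ and $\tau$, and $\sigma_j(\mu,\tau)$ is the state of the successor that keeps only the $j$-th call. The last equation is
\begin{equation}\label{eq:top}
\avg_{\tau}\ \sum_{i=1}^r E_i(\tau)=1,
\end{equation}
where $\tau$ now assigns a type to every atom of $\phi$. If $\gamma_i$ is a predicate atom, $E_i(\tau)$ is $e_i(\sigma)$ for the initial state $\sigma$ determined by $\tau$. If $\gamma_i$ is $x\mapsto\vec t$, then $E_i(\tau)$ is $1$ when $\st(x)=\st(w)$ and $0$ otherwise.

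\section{Properties of the Decision Procedure}\label{sec:prop}

\subsection{Exchanging Blocks}

A configuration $(M,P)$ is \emph{real} if $P$ lists distinct nodes, neither below the other, of the trees with index in $J$ in the run of $\psi$ in $M$. Initial configurations are real, and so are the successors of real configurations.

Let $(M,P)$ be real, let $M$ be safe, and let $\beta$ be a goal of $P$. We write $F$ for $F(\beta)$. We write $G$ for the set of cells of those goal nodes in the trees of $J$ that lie outside the subtree of $\beta$. These two sets are disjoint, and Lemma~\ref{lem:sep} gives:
\begin{equation}\label{eq:closed}
\text{every unmarked cell referred to from $F$ (resp.\ from $G$) belongs to $F$ (resp.\ to $G$).}
\end{equation}
The next lemma is the only place where we use that the sequent is chained.

\begin{lemma}\label{lem:block}
No closed atom has cells in both $F$ and $G$. If $M$ satisfies $\psi$, then no block has cells in both $F$ and $G$.
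\end{lemma}

\begin{proof}
Suppose that a closed atom $A$ meets both sets. Every cell of $F$ is reachable within $F$ from the root of $\beta$. Every cell of $G$ is reachable within $G$ from the root of some $\st(\gamma_i)$ with $i\in J$. These starting points are marked, so they are not cells of $A$. Hence $F$ and $G$ each contain an entry of $A$.

The atom $A$ has no guest, so its entries are values of owned arguments. Since $A$ is chained, or is a points-to atom, a path through cells of $A$ leads from one of the two entries to the other. No cell of this path is marked. By \eqref{eq:closed} its last cell is in both $F$ and $G$, a contradiction.

Now let $M$ satisfy $\psi$ and let $A$ be open. Consider an unmarked cell $b$ of $A$ and its parent $b'$ in the version of $A$, so that $b'$ refers to $b$. If $b'\in F$, then $b\in F$ by \eqref{eq:closed}.

Conversely, suppose that $b\in F$ and $b'\notin F$. The cell $b'$ has a token, which comes either from a points-to atom of $\psi$ or from a goal node outside the subtree of $\beta$. By safety in the first case and by Lemma~\ref{lem:sep} in the second, $b$ is the value of a variable of $W$ or an argument of $\beta$. So $b$ is marked, a contradiction. Thus every block of $A$ is contained in $F$ or disjoint from it.
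\end{proof}

\begin{lemma}[Exchange]\label{lem:exch}
Assume that all models are safe. Let $(M_1,P)$ be real, let $\beta$ be a goal of $P$, and let $(M_2,P)$ be any configuration. Assume one of the following conditions.
\begin{enumerate}
\item[(a)] All models satisfy $\psi$, the open atoms have the same views in $M_1$ and $M_2$, and their versions share no location variable of a pool outside these views.
\item[(b)] The open atoms have the same versions in $M_1$ and $M_2$.
\end{enumerate}
Let $M_3$ take from $M_1$ the blocks that meet $G$, and take the other blocks from $M_2$. Then $(M_3,P)$ is real and has the same state as $(M_1,P)$. Outside the subtree of $\beta$, the trees of $J$ are the same in $M_3$ as in $M_1$. The run of $\beta$, its move $\mu$ and the versions of the atoms in $N(\mu)$ are the same in $M_3$ as in $M_2$.
\end{lemma}

When two configurations have the same state, the conditions on views and variables in (a) can always be met by a renaming.

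\begin{proof}
By Lemma~\ref{lem:mix}, $M_3$ is a model with the same views. The cells of $G$ have the same steps in $M_3$ as in $M_1$. Suppose that the record of such a step contains a name of an atom $B$. By \eqref{eq:closed} in $M_1$, the atom $B$ is open or meets $G$, so $\st_B$ is the same in $M_3$ as in $M_1$. Hence the cells of $G$ have the same contents in both heaps. The trees of $J$ start from the same nodes, so they coincide outside the subtree of $\beta$. Therefore $(M_3,P)$ is real, with the same set $G$.

Let $F_3$ be the set $F(\beta)$ in $M_3$. By Lemma~\ref{lem:block} applied to $M_3$, the set $F_3$ meets only blocks on which $M_3$ and $M_2$ agree. In case (b) the first part of that lemma is enough for this. By \eqref{eq:closed} in $M_3$, an atom named in the record of a cell of $F_3$ is open or meets $F_3$. Hence the cells of $F_3$ have the same contents in $M_3$ and $M_2$, and $\beta$ has the same run in both.

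Finally, the unmarked cells to which the root of $\beta$ refers are in $F_3$. So the blocks that the move subdivides, and the atoms in $N(\mu)$, are common to $M_3$ and $M_2$.
\end{proof}

\subsection{Soundness}

A \emph{sample} is a set $\Omega=\prod_A\Omega_A$ of models, where $\Omega_A$ contains exactly one version of $A$ of each type. There are finitely many types, so samples are finite. Every model belongs to some sample.

Let $J=\{i\}$, and let $c(M,\beta)$ be the number of tokens $[\st(w)]$ in the run of $\beta$ in $M$. For a real configuration $(M,\beta)$ with $M\in\Omega$, let $g_\Omega(M,\beta)$ be the average of $c(M',\beta)$ over the models $M'\in\Omega$ that agree with $M$ on the open atoms. If all models are safe, these numbers $c(M',\beta)$ are $0$ or $1$, by Lemma~\ref{lem:exch}(b).

\begin{lemma}\label{lem:avg}
Assume that all models are safe. Let $(M,\beta)$ be real, with $M\in\Omega$, state $\sigma$ and move $\mu$. Let $M'$ range over the models of $\Omega$ that agree with $M$ outside $N(\mu)$, and let $\beta_j$ range over the calls of $\beta$ in $M'$. Then $\beta$ is a node of the run of $\psi$ in $M'$, at the same depth as in $M$, and
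\[
g_\Omega(M,\beta)=\delta(\sigma)+\avg_{M'}\sum_j g_\Omega(M',\beta_j).
\]
\end{lemma}

\begin{proof}
The atoms in $N(\mu)$ are closed and meet $F$, so they do not meet $G$. Lemma~\ref{lem:exch}(b) with $M_2=M'$ therefore yields $M_3=M'$, which proves the first claim.

Let $C$ be the set of closed atoms outside $N(\mu)$. For a given $M'$, let $M''$ range over the models of $\Omega$ that agree with $M'$ outside $C$. The calls of $\beta$ are the same in $M''$ as in $M'$. Hence
\[
g_\Omega(M,\beta)=\delta(\sigma)+\avg_{M'}\sum_j\avg_{M''}c(M'',\beta_j).
\]
The atoms in $C$ are closed in $(M',\beta_j)$. To see that the inner average is $g_\Omega(M',\beta_j)$, it suffices to show that $c(\cdot,\beta_j)$ does not depend on the versions of the other atoms that are closed in $(M',\beta_j)$.

Let $B$ be such an atom, and let $G_j$ be the set $G$ of $(M',\beta_j)$. The atom $B$ has no name in $X$, and it is open in $(M,\beta)$ or belongs to $N(\mu)$. Thus one of two cases holds.
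\begin{itemize}
\item A cell of $B$ occurs in the ground rule used at $\beta$. This cell is unmarked in $(M',\beta_j)$, so it belongs to $G_j$ by Lemma~\ref{lem:sep}.
\item A data variable of $L_B$ is an argument of $\beta$. It was then read in the cell of an ancestor of $\beta$. This cell belongs to $B$ and to $G_j$.
\end{itemize}
So $B$ meets $G_j$. Now apply Lemma~\ref{lem:exch}(b) to $(M',\beta_j)$ and to any model $M_2$ with the same versions of the open atoms. The run of $\beta_j$ in $M_2$ equals its run in $M_3$, and $M_3$ does not depend on the version of $B$ in $M_2$.
\end{proof}

\begin{theorem}\label{thm:sound}
If the procedure accepts, then $\lambda\vdash\psi$ is valid.
\end{theorem}

\begin{proof}
Consider any model. Every node of its run, and every pair of distinct token nodes, is reached from an initial configuration by taking successors in that model: it suffices to keep the ancestors of these nodes. The corresponding states are reachable. By (T1) and (T2), all models are therefore safe.

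Let $M^*$ be a model and choose a sample $\Omega$ containing it. Let $e$ be a solution of the linear system. The runs in the models of $\Omega$ have bounded depth. By downward induction on the depth, Lemma~\ref{lem:avg} and \eqref{eq:local} give $g_\Omega(M,\beta)=e_i(\sigma)$ for every real $(M,\beta)$ with $M\in\Omega$ and state $\sigma$.

In an initial configuration for $\gamma_i$, the open atoms are those with a name in $X$, and their versions determine $\st(\gamma_i)$. So $g_\Omega(M,\st(\gamma_i))$ and $c(M,\st(\gamma_i))$ have the same average over $M\in\Omega$. Equation~\eqref{eq:top} thus says that the average over $\Omega$ of the number of tokens $[\st(w)]$ in the run of $\psi$ is $1$. This number is at most $1$ in every model, so it equals $1$ in $M^*$. We conclude by Proposition~\ref{prop:generic}.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:comp}
If $\lambda\vdash\psi$ is valid, then the procedure accepts.
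\end{theorem}

\begin{proof}
All models satisfy $\psi$, so (T1) succeeds and Lemma~\ref{lem:exch}(a) is available.

Every reachable state is the state of a real configuration. This is true of initial states. If it is true of $\sigma$, and a configuration $(M_2,P)$ witnesses a transition from $\sigma$ to $\sigma'$, then the exchange lemma provides a real configuration with the same move and the same types on $N(\mu)$. This configuration has a real successor with state $\sigma'$.

A real configuration has no two equal tokens. By the exchange lemma, a goal in any configuration with a reachable state has the same run as in a real one, so it is not stuck. Thus (T2) succeeds.

For (T3), let $J=\{i\}$. We first prove the following claim.
\begin{quote}
If $(M,\beta)$ and $(M',\beta)$ are real, have the same state, and give the same type to every closed atom, then $c(M,\beta)=c(M',\beta)$.
\end{quote}
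Pass to the context with $J=\{1,\dots,r\}$ and $X=W$, in which every atom is open. The two configurations are still real. They still have the same state, because the pools of the formerly closed atoms can be renamed independently. Lemma~\ref{lem:exch}(a) gives a model $M_3$ whose entire run agrees with that of $M$ outside the subtree of $\beta$, and with that of $M'$, up to renaming, inside it. The runs of $M$ and $M_3$ both contain $[\st(w)]$ exactly once. Hence $c(M,\beta)=c(M_3,\beta)=c(M',\beta)$, as claimed.

Next we show that $g_\Omega(M,\beta)$ depends only on the state of the real configuration $(M,\beta)$, and not on $M$ or $\Omega$. Let $(M',\beta')$ be real with the same state, and let $M'\in\Omega'$. Each tuple of types for the closed atoms contributes one term $c(M_2,\beta)$ to the first average and one term $c(M'_2,\beta')$ to the second. After renaming, apply Lemma~\ref{lem:exch}(a) with $M_1=M$ to each of $M_2$ and $M'_2$. This preserves the two terms. It yields two real configurations with the same state and the same types, since the same closed atoms are taken from $M$ in both. By the claim, the two terms are equal.

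Let $e_i(\sigma)$ be this common value of $g$. By the exchange lemma, every move from $\sigma$ occurs in a real configuration. Applying Lemma~\ref{lem:avg} to a sample that contains its model gives \eqref{eq:local}. Equation~\eqref{eq:top} holds because every run of $\psi$ contains $[\st(w)]$ exactly once.
\end{proof}

\subsection{Complexity}

Let $a\ge1$ bound the number of owned positions of the predicates occurring in $\phi$. We may assume $a\le\kappa$. In the next proof, \emph{few} means at most $n^{O(a\kappa^2)}$.

\begin{lemma}\label{lem:time}
The procedure can be implemented in time $n^{O(a\kappa^2)}$.
\end{lemma}

\begin{proof}
There are $n^{O(\kappa)}$ scenarios and $O(n^2)$ contexts to consider. A state has $O(\kappa)$ open atoms, and hence $O(a\kappa)$ marks. A predicate item is described by $O(\kappa)$ symbols, and a points-to item is determined by $\st_A$. So there are few candidate states and types. Every node of their views has a root that is an entry or occurs in $P$, which fixes an order on the nodes. Numbering the pool variables by first occurrence then gives a normal form modulo renaming.

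\emph{Steps.} Fix an item $(\alpha,O)$ and a set $Z$ of $O(a\kappa^2)$ variables containing those of the item. There are few steps from the item, up to renamings that fix $Z$. Indeed, the existential variables that are data variables or roots of calls have pairwise distinct values, so each element of $Z$ is the value of at most one of them. It remains to choose the values of at most $\kappa$ deferred variables, and to distribute the at most $\kappa+1$ elements of $O\setminus\own(\alpha)$. The length of the record does not enter the exponent.

\emph{Views.} The relation $\Rightarrow$ is the least one that contains $\iota\Rightarrow\{\iota\}$ and is closed under the following rule. Take a step from $\iota$ with children $\iota_1,\dots,\iota_m$, and disjoint sets $H_j$ with $\iota_j\Rightarrow H_j$. Suppose that every location variable occurring in $H_j$ but not in $\iota_j$ occurs neither in the step nor in any other $H_l$. Then $\iota\Rightarrow\bigcup_jH_j$. Correctness follows by decomposing a tree at its first step and, conversely, by renaming apart and gluing the subtrees.

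For $H$ of size $O(a\kappa)$ there are few pairs $(\iota,H)$ up to renaming, and few instances of the rule for each of them. So this part of the relation can be computed within the time bound. Lemma~\ref{lem:mix} then lets us list the views, the types and the initial states.

\emph{Moves.} To list the moves from a state, choose a step at the cell $\ell$ and a refinement of the current view. The children of $\ell$ in the refined view are the children of the step. There are at most $2\kappa$ other new marks, namely arguments of the item at $\ell$ and values of deferred variables. Hence there are few candidates. Each is checked by Lemma~\ref{lem:mix}: the block of $\ell$ is the step itself, and every other node has $O(a\kappa)$ children.

\emph{Transitions and coefficients.} The set $N(\mu)$ may be large, since points-to atoms of $\phi$ may have long records, so we do not enumerate the tuples $\tau$. Whether a given rule applies to $\beta$ is decided by the length and sorts of the record and by a conjunction of equations and disequations. These relate the arguments of $\beta$, constants, and values of fields of the record. Each of them depends on the type of at most one atom in $N(\mu)$, because names of distinct atoms never have equal values.

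The tuples $\tau$ for which the rule applies thus form a Cartesian product, whose size is easily computed. The products of distinct rules are disjoint, by determinism. So $\beta$ can be stuck iff their sizes sum to less than the total number of tuples.

The state of a successor depends on the rule and on the types of at most $2\kappa$ atoms in $N(\mu)$. Enumerating these types and counting the remaining choices gives the transitions and the coefficients of \eqref{eq:local}. Each $E_i$ depends on the types of $O(\kappa)$ atoms, which gives the coefficients of \eqref{eq:top}. The bit length of all coefficients is within the time bound.

\emph{The tests.} For (T1), the root $x$ must be a name of some atom $A$. We list the possible maps $\st_A$ and steps at $\st_A(x)$ as we did for moves. The equality required at each field then depends on the type of at most one further atom. Test (T2) is a graph search, and (T3) is solved by Gaussian elimination.
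\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The validity of chained \QR-sequents of rank $\kappa$ is decidable in time $n^{O(a\kappa^2)}$, where $a\ge1$ bounds the number of owned parameters of the predicates occurring in the left-hand side. In particular, it is in \textsc{PTime} for every fixed $\kappa$. If these predicates own at most two parameters, then every \QR-sequent is chained and the time is $n^{O(\kappa^2)}$.
\end{theorem}

\begin{proof}
The sequent $\lambda\vdash\psi\wedge\zeta$ is valid iff $\lambda\vdash\psi$ is valid and $\lambda\wedge\neg\chi$ is unsatisfiable for every literal $\chi$ of $\zeta$. The first condition is decided by Theorems~\ref{thm:sound} and~\ref{thm:comp} and Lemma~\ref{lem:time}. For the second, we simplify $\lambda\wedge\neg\chi$ as at the start of Section~\ref{sec:proc}. By Proposition~\ref{prop:generic}, it then suffices to check whether some scenario gives every atom at least one type.
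\end{proof}

Taking $a=1$ recovers the main theorem of \cite{EP25}, without the bound on records and without determinism on the left-hand side. The same tests also settle the case of unbounded arity.

\begin{theorem}\label{thm:pspace}
Validity is \textsc{PSpace}-complete for the \QR-sequents whose left-hand side depends only on \PR-rules. In particular, it is \textsc{PSpace}-complete for $\loc$-deterministic \PR-rules.
\end{theorem}

\begin{proof}
Hardness is Proposition~\ref{prop:pspacehard}. For membership, note that scenarios, states and moves have polynomial size. We first show that views can be recognised in polynomial space.

Discard the rules that contain a disequation $u\not\approx u$. An item of the form $(\alpha,\{x\})$ can then be completely expanded iff its predicate is \emph{productive}, that is, has a rule all of whose calls are to productive predicates. Indeed, fresh existential variables satisfy all the disequations of \PR-rules. Productivity is a least fixpoint that can be computed in polynomial time.

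In a version, all entries are nodes of the view. So an item whose subtree contains no node of the view has the form $(\alpha,\{x\})$. To verify a block, it is therefore enough to guess the steps along the branches that lead to its set $H$ of leaves, using the rule in the proof of Lemma~\ref{lem:time}, and to check productivity for the other children. At most $|H|$ pairs $(\iota_j,H_j)$ are pending at any time. By Savitch's theorem, this gives polynomial space for views, moves, transitions, satisfiability, (T1) and (T2).

It remains to perform (T3). A closed atom now has a single entry, and hence a single type. So each average in \eqref{eq:local} has one term, and if the sequent is valid, the solution built in Theorem~\ref{thm:comp} is $e_i(\sigma)=c(M,\beta)\in\{0,1\}$, for any real $(M,\beta)$ with state $\sigma$.

This value is $1$ iff a state $\sigma'$ with $\delta(\sigma')=1$ can be reached from $\sigma$ by transitions that keep a single goal. One direction follows the run of $\beta$ in $M$. The other follows from \eqref{eq:local} and nonnegativity. We therefore define a candidate solution by this reachability condition, and check all the equations in polynomial space. The check succeeds on valid sequents, and its success implies (T3).
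\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that entailment with a $\loc$-deterministic right-hand side remains tractable when predicates allocate two of their parameters, or any number of parameters ordered by reachability. For two parameters, the time $n^{O(\kappa^2)}$ is optimal under ETH up to the constant in the exponent. With three parameters the problem is co-NP-hard in general. The fragment of \cite{EP25} is \textsc{PSpace}-complete when the arity is unbounded.

Some questions remain open. Theorem~\ref{thm:eth} uses two owned parameters and long records, so it does not determine the best exponent for the fragment of \cite{EP25} itself. We also do not know whether the number of deferred variables can be omitted from the rank. Finally, \QR-rules have no empty base cases and no ordering on data, so our fragment is incomparable with those of \cite{CSW17,LL23}. In view of \cite{CSW17}, empty base cases cannot be added without further restrictions.

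\end{document}
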